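\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Cutoff for transitive expanders and eigenvalue multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
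\maketitle

\begin{abstract}
Peres conjectured that the random walk on every sequence of vertex-transitive expanders of bounded degree exhibits cutoff.
This is known when the spectrum satisfies the Ramanujan bound, or the weaker density bound of Sarnak and Xue.
We show that these bounds are needed only for the eigenvalues whose multiplicity is at least a power of the number $n$ of vertices.
In particular, the conjecture holds whenever all eigenvalues outside the Ramanujan interval have multiplicity $n^{o(1)}$, however many of them there are.
We deduce this from an inequality valid for every transitive Markov chain, reversible or not: soon after the chain begins to mix, its distance from equilibrium is controlled by its distance from the low-dimensional representations of its symmetry group.
The full conjecture remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sequence of Markov chains exhibits \textit{cutoff} if the time it takes to pass from almost unmixed to almost mixed is negligible compared with the mixing time \cite{AD86,Dia96}.
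Aldous and Diaconis asked how common this is for random walks on groups.
Zhu \cite{Zhu26} recently proved their conjecture that it occurs, with high probability, on any group of order $n$ with $k$ uniformly random generators, where $2^{14}\log n\le k\le n^{o(1)}$.
The randomness is used twice in his proof: it provides a spectral gap, and it forces the information content of the walk to concentrate.
A conjecture made by Peres in 2004 predicts that, in bounded degree, the spectral gap and the symmetry suffice by themselves; see \cite{Alt26,LP16}.

\begin{conjecture}\label{conj:peres}
The lazy random walk on every sequence of vertex-transitive expanders of fixed degree exhibits cutoff.
\end{conjecture}

Lubetzky and Sly \cite{LS11} showed that transitivity cannot be omitted.
Lubetzky and Peres \cite{LP16} proved cutoff on Ramanujan graphs, and Ozawa \cite{Oza20} gave an entropic proof.
Bordenave and Lacoin \cite{BL22} and, independently, Golubev and Kamber \cite{GK22} replaced the Ramanujan bound, for transitive expanders, by a bound on the number of exceptional eigenvalues in the spirit of Sarnak and Xue \cite{SX91}.
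Altschuler \cite{Alt26} replaced it by an optimal growth condition on sets of vertices.
There are analogous results for graphs modelled on other infinite graphs \cite{BL22,CP22}.
In each of these theorems, the walk is shown to mix as early as its entropy on an infinite cover allows.
Salez \cite{Sal23,Sal24} characterised cutoff on expanders by the concentration of information, without reference to the mixing time, but this concentration is hard to verify on a given graph.

In this paper, we show that the low-dimensional representations of the symmetry group never obstruct cutoff, even when they slow the walk down.
As a result, the spectral conditions of \cite{BL22,GK22,LP16} have to be imposed only on the eigenvalues of large multiplicity.

We work in the following setting, and all logarithms without a base are natural.
Let $V$ be a set of $n\ge2$ vertices, and let $G$ be a transitive group of permutations of $V$.
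A \textbf{transitive chain} is a stochastic matrix $P$ on $V$ with $P(gx,gy)=P(x,y)$ for all $g\in G$.
The uniform distribution $\pi$ is then stationary, and we write $\|\cdot\|_p$ for the norm of $L_p(\pi)$.
The \textbf{gap} of $P$ is $\gamma=1-\lambda_*$, where $\lambda_*$ is the $L_2$ norm of $P$ on the functions of mean zero.
We fix $o\in V$ and put
\[
\mu_t=P^t(o,\cdot),\qquad d(t)=\|\mu_t-\pi\|_{\TV},\qquad\tmix(\eps)=\min\{t:d(t)\le\eps\}.
\]
Thus \textbf{cutoff} means that $\tmix(\eps)/\tmix(1-\eps)\to1$ for every fixed $\eps\in(0,1/2)$.
A sequence of regular graphs with $n\to\infty$ is a sequence of \textbf{expanders} if the gap of the lazy walk is bounded away from zero.

For $2\le N\le n$, let $\F_N$ be the sum of all $G$-invariant subspaces of $\C^V$ of dimension at most $N$.
It contains the constants and is closed under complex conjugation.
Every matrix commuting with $G$ preserves both $\F_N$ and $\F_N^\perp$.
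Since eigenspaces are $G$-invariant, each eigenvalue of such a matrix on $\F_N^\perp$ has multiplicity greater than $N$.

\begin{theorem}\label{thm:main}
Consider a sequence of vertex-transitive expanders of fixed degree $k=q+1\ge3$.
For each graph, let $G$ be a transitive group of automorphisms, and let $A$ be the transition matrix of the simple random walk.
Suppose that there is $N=n^{o(1)}$ such that, for every fixed $a\in(0,1/2)$, the eigenvalues $\theta$ of $A$ on $\F_N^\perp$, counted with multiplicity, satisfy
\begin{equation}\label{eq:density}
\#\Bigl\{\theta:|\theta|\ge\frac{q^a+q^{1-a}}{k}\Bigr\}\le n^{2a+o(1)}.
\end{equation}
Then the lazy random walk exhibits cutoff.
So does the simple random walk, provided that its gap is bounded away from zero.
\end{theorem}

With $\C^V$ in place of $\F_N^\perp$, condition \eqref{eq:density} is the Sarnak--Xue condition of \cite{GK22}.
On $\F_N$, Theorem~\ref{thm:main} asks for nothing beyond the gap.
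In particular, it applies if all eigenvalues with $|\theta|\ge2\sqrt q/k+o(1)$ have multiplicity $n^{o(1)}$.
Hence \textit{a counterexample to Conjecture~\ref{conj:peres} must have, for some $\delta>0$ and infinitely many $n$, an eigenvalue with $|\theta|\ge2\sqrt q/k+\delta$ and multiplicity at least $n^\delta$.}

This falls short of the full conjecture.
For the Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$, for instance, $\F_N$ consists of the constants when $N=n^{o(1)}$, and we obtain nothing beyond \cite{BL22,GK22}.

We deduce Theorem~\ref{thm:main} from a result that needs neither a density bound nor reversibility, and allows arbitrarily small transition probabilities.
Let
\[
d_N(t)=\min\Bigl\{\tfrac12\|n\mu_t-f\|_1:f\in\F_N\text{ is real and }\pi(f)=1\Bigr\}.
\]
Taking $f=1$ shows that $d_N(t)\le d(t)$.
The next theorem reverses this inequality, up to a shift in time, once the chain has begun to mix.
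Throughout, $C_\eps$ denotes a constant that depends only on $\eps$ and may change from line to line.

\begin{theorem}\label{thm:reduction}
Let $P$ be a transitive chain with gap $\gamma>0$ and at most $k$ non-zero entries in each row, where $k\ge2$.
Let $2\le N\le n$ and $\eps\in(0,1)$.
There is an integer
\begin{equation}\label{eq:w}
0\le w\le C_\eps\,\gamma^{-2}(\log k)(\log n)^{3/4}(\log N)^{1/4}
\end{equation}
such that $d(t+w)\le d_N(t)+\eps$ for every $t$ with $d(t)\le1-\eps$.
\end{theorem}

When there are no large representations, this bounds the cutoff window.

\begin{theorem}\label{thm:window}
In the setting of Theorem~\ref{thm:reduction}, suppose that every irreducible representation of $G$ occurring in $\C^V$ has dimension at most $N$.
Then
\[
\tmix(\eps)-\tmix(1-\eps)\le C_\eps\,\gamma^{-2}(\log k)(\log n)^{3/4}(\log N)^{1/4}.
\]
A sequence of such chains exhibits cutoff if $\gamma$ is bounded away from zero and $(\log k)^8\log N=o(\log n)$.
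\end{theorem}

For groups with small character degrees, the random generators of \cite{Zhu26} may therefore be replaced by any expanding generators, directed or undirected, and their number may be bounded.
For example, Alon, Lubotzky, and Wigderson \cite{ALW01} showed that the groups $\mathbb F_2^{\,p+1}\rtimes\mathrm{SL}_2(\mathbb F_p)$ have expanding generating sets of bounded size.
Their character degrees are at most $p^3=O(\log^3n)$.
Hence the lazy walk for every such generating set exhibits cutoff, with a window of order at most $(\log n)^{3/4}(\log\log n)^{1/4}$.

The difficulty in proving Theorem~\ref{thm:reduction} is the one met in \cite{Zhu26}.
A change in the middle of a path moves its endpoint by a conjugate of a short element, and this conjugate depends on the rest of the path.
Zhu compensates for such a change by modifying the random generators.
Our graph is fixed, so we compensate by modifying the next stretch of the path.
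We cannot cancel the change in this way, but the gap allows us to steer it into $\T^2$, for any sufficiently dense symmetric union $\T$ of conjugacy classes.
We choose $\T$ to consist of the classes on which the matrix coefficients of all small representations together span a space of low dimension.
Multiplying a set on which a function of $\F_N$ is very large by such a class still gives a small set.
Consequently, if the density of the walk is close to $\F_N$ and is very large with positive probability, then the walk lies in a small set with high probability.

Section~\ref{sec:thin} constructs $\T$, and Section~\ref{sec:coupling} contains the coupling of paths.
Theorems~\ref{thm:reduction} and~\ref{thm:window} are proved in Section~\ref{sec:reduction}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Small representations and conjugacy classes}\label{sec:thin}

In Sections~\ref{sec:thin}--\ref{sec:reduction}, we keep the assumptions of Theorem~\ref{thm:reduction} and write
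\[
\Lambda=\sqrt{\log n\,\log N},\qquad\text{so that}\qquad\log2\le\log N\le\Lambda\le\log n.
\]
All representations are unitary, and $h^G$ is the conjugacy class of $h$.
The group $G$ may be far larger than $V$, so no estimate is allowed to depend on $|G|$.

We first lift the chain to $G$.
For $\ell\ge1$, let $\widetilde\mu_\ell(g)=n\mu_\ell(go)/|G|$.
This is the law of a uniformly random element sending $o$ to a vertex with law $\mu_\ell$.

\begin{lemma}\label{lem:lift}
If $\tau$ is a representation of $G$ without non-zero invariant vectors, then the operator $\sum_g\widetilde\mu_\ell(g)\tau(g)$ has norm at most $e^{-\gamma\ell}$.
\end{lemma}

\begin{proof}
It suffices to consider the action by right translations on the functions $\phi\colon G\to\C$ of mean zero, which contains every non-trivial irreducible representation.
Let $\phi_V(x)$ be the average of $\phi$ over $\{g:go=x\}$.
Then
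\[
\sum_g\widetilde\mu_\ell(g)\phi(ug)=\sum_x\mu_\ell(x)\phi_V(ux)=(P^\ell\phi_V)(uo).
\]
The function $\phi_V$ has mean zero, and its $L_2$ norm is at most that of $\phi$, both taken with respect to the uniform distribution.
The norm in question is therefore at most $\lambda_*^\ell\le e^{-\gamma\ell}$.
\end{proof}

Let $\R_1$ be the set of irreducible representations of dimension at most $N$ that occur in $\C^V$, up to isomorphism.
These are the constituents of $\F_N$.
The set $\R_1$ contains the trivial representation and is closed under taking duals.
For $j\ge0$, let $\R_j$ be the set of irreducible constituents of tensor products of $j$ members of $\R_1$, and let $\M_j\subseteq\C^G$ be the span of their matrix coefficients.
Then
\[
\dim\M_0=1,\qquad\dim\M_j=\sum_{\sigma\in\R_j}(\dim\sigma)^2,\qquad\M_j\subseteq\M_j\M_1\subseteq\M_{j+1}.
\]
The gap limits the growth of these spaces.

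\begin{lemma}\label{lem:growth}
Let $\ell_0=\lceil\gamma^{-1}\log(2N)\rceil$.
Then $\dim\M_j\le n(Nk^{\ell_0})^j$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Let $B=\supp\mu_{\ell_0}$, so that $|B|\le k^{\ell_0}$.
Each $\sigma\in\R_1$ has a unit vector $v$ fixed by the stabiliser of $o$.
By Schur's lemma, the action by conjugation on the matrices of trace zero has no non-zero invariant vectors.
Lemma~\ref{lem:lift} thus gives, in the Hilbert--Schmidt norm,
\[
\Bigl\|\sum_g\widetilde\mu_{\ell_0}(g)\,\sigma(g)vv^*\sigma(g)^*-\frac{I}{\dim\sigma}\Bigr\|\le\frac1{2N}.
\]
The sum is therefore invertible, and the vectors $\sigma(g)v$ with $go\in B$ span the space of $\sigma$.
Note that $\sigma(g)v$ is fixed by the stabiliser of $go$.

It follows that a tensor product of $j$ members of $\R_1$ is spanned by vectors each of which is fixed by the stabiliser of some tuple $(o,x_1,\dots,x_j)$ with all $x_i\in B$.
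Every irreducible constituent then contains a non-zero vector of this kind.
By Frobenius reciprocity, it occurs in the permutation representation on
\[
Y=\bigl\{(x_0,\dots,x_j):P^{\ell_0}(x_0,x_i)>0\text{ for }1\le i\le j\bigr\}.
\]
Hence $\sum_{\sigma\in\R_j}\dim\sigma\le|Y|=n|B|^j$.
Each of these dimensions is at most $N^j$, and the bound follows.
\end{proof}

In a group all of whose irreducible representations are small, many elements have small conjugacy classes; this observation on commuting probabilities underlies a theorem of Neumann \cite{Neu89}.
The next proposition is a substitute that applies to the small representations of an arbitrary $G$.
The size of a class is replaced by the dimension of a space of functions on it.

\begin{proposition}\label{prop:thin}
There are a number $K$ with $2\le K\le2e^{4\Lambda}k^{\ell_0}$ and a set $\T\subseteq G$ with the following properties:
\begin{enumerate}
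\item[(i)] $\T$ contains $\id$ and is closed under inversion and conjugation;
\item[(ii)] $|\T|\ge\frac12e^{-2\Lambda}|G|$;
\item[(iii)] for all $h\in\T$ and $\phi\in\M_1$,
\[
\max_{a\in h^G}|\phi(a)|\le\frac K{|h^G|}\sum_{a\in h^G}|\phi(a)|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=\lceil(\log n/\log N)^{1/2}\rceil$, so that $n^{1/s}\le e^\Lambda$ and $N^{s-1}\le e^\Lambda$.
By Lemma~\ref{lem:growth} applied to $\M_s$, there is $j\in\{0,\dots,s-1\}$ with
\[
\dim\M_{j+1}\le e^\Lambda Nk^{\ell_0}\dim\M_j.
\]
Put $M=|\R_j|$ and $K=2\dim\M_{j+1}/M$.
The members of $\R_j$ have dimension at most $e^\Lambda$, so $M\le\dim\M_j\le Me^{2\Lambda}$, and $K$ lies in the stated range.

Let $\varrho(h)$ be the dimension of the space of restrictions to $h^G$ of the functions in $\M_1$, and let
\[
\T=\{h\in G:\varrho(h)\le K\}.
\]
Part~(i) holds because $\varrho(\id)=1$ and $\R_1$ is closed under taking duals.

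To prove~(ii), let $\mathcal Z\subseteq\M_j$ be the $M$-dimensional span of the characters $\chi_\sigma$ with $\sigma\in\R_j$.
Let $b$ be the dimension of its restriction to $G\setminus\T$.
We can choose conjugacy classes $D_1,\dots,D_b$ outside $\T$ and functions $\psi_1,\dots,\psi_b\in\mathcal Z$ such that $\psi_i$ equals $1$ on $D_i$ and $0$ on the other chosen classes.
Restricted to $D_1\cup\dots\cup D_b$, the subspaces $\psi_i\M_1$ of $\M_{j+1}$ have disjoint supports, and each has dimension greater than $K$.
Hence $bK\le\dim\M_{j+1}$, that is, $b\le M/2$.

The functions in $\mathcal Z$ that vanish outside $\T$ thus form a space of dimension at least $M/2$.
Let $(\xi_i)$ be an orthonormal basis of this space for the uniform distribution on $G$.
The characters form an orthonormal basis of $\mathcal Z$, so, for every $h\in G$,
\[
\sum_i|\xi_i(h)|^2\le\mathbf 1_\T(h)\sum_{\sigma\in\R_j}|\chi_\sigma(h)|^2\le\mathbf 1_\T(h)\,Me^{2\Lambda}.
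\]
Averaging over $h$ proves~(ii).

For~(iii), let $(\phi_i)$ be an orthonormal basis of the restriction of $\M_1$ to $h^G$, for the uniform distribution on $h^G$.
This space is invariant under conjugation, which is transitive on $h^G$.
Therefore $\sum_i|\phi_i(a)|^2$ does not depend on $a\in h^G$, and so equals $\varrho(h)$.
By the Cauchy--Schwarz inequality, the reproducing kernel $\sum_i\phi_i(a)\overline{\phi_i(a')}$ has modulus at most $\varrho(h)\le K$, which gives~(iii).
\end{proof}

We use part~(iii) in the following form.

\begin{lemma}\label{lem:level}
Let $f\in\F_N$ and $L>0$, and let $S=\{x\in V:|f(x)|\ge L\}$.
For all $h_1,\dots,h_r\in\T$,
\[
\pi\bigl(h_1^G\cdots h_r^G\,S\bigr)\le K^r\|f\|_1/L.
\]
\end{lemma}

\begin{proof}
For $u\in G$ and $x\in V$, the function $a\mapsto f(uax)$ is a matrix coefficient of the dual of $\F_N$, and so belongs to $\M_1$.
Let $x\in h_1^G\cdots h_r^GS$.
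Then $|f(a_r\cdots a_1x)|\ge L$ for some conjugates $a_i$ of $h_i^{-1}$.
Applying Proposition~\ref{prop:thin}(iii) to one variable at a time, we obtain
\[
L\le K^r\,\E|f(b_r\cdots b_1x)|,
\]
where the $b_i$ are independent and uniformly distributed on the classes of the $h_i^{-1}$.
As a function of $x\in V$, the expectation on the right has mean $\|f\|_1$.
Markov's inequality completes the proof.
\end{proof}

\section{Coupling two paths}\label{sec:coupling}

We now divide time into stretches of length $\ell$, and represent each stretch by an element of $G$.
The first lemma shows that one stretch suffices to move any discrepancy between two paths into $\T^2=\{hh':h,h'\in\T\}$.
We will later count the possible outcomes, so we also replace $\widetilde\mu_\ell$ by a measure with small support.

\begin{lemma}\label{lem:repair}
Let $\alpha=\frac12e^{-2\Lambda}$ and $\eta\in(0,1)$, and let $\ell$ be an integer with $e^{-\gamma\ell}\le\alpha\eta/2$.
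There is a probability measure $\nu$ on $G$ such that:
\begin{enumerate}
\item[(i)] if $g$ has law $\nu$, then $go$ has law $\mu_\ell$;
\item[(ii)] $|\supp\nu|\le k^\ell\lceil4/(\alpha\eta)^2\rceil$;
\item[(iii)] for each $z\in G$, there is a coupling $(g,g')$ of $\nu$ with itself such that $\Pp(g^{-1}zg'\in\T^2)\ge1-2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the density, with respect to the uniform distribution on $G$, of the product of two independent uniform elements of $\T$.
It is supported on $\T^2$, and $\beta(h^{-1})=\beta(h)$.
The average of an irreducible representation over $\T$ is a real scalar, by Proposition~\ref{prop:thin}(i).
Fourier inversion therefore gives
\[
\beta=1+\sum_{\tau\ne1}b_\tau\frac{\chi_\tau}{\dim\tau},\qquad b_\tau\ge0,\qquad\sum_{\tau\ne1}b_\tau\le\beta(\id)=\frac{|G|}{|\T|}\le\frac1\alpha,
\]
where the sums are over the non-trivial irreducible representations.

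Let $J=\lceil4/(\alpha\eta)^2\rceil$.
For each $x\in\supp\mu_\ell$, choose $J$ elements of $\{g:go=x\}$ independently and uniformly, and give each of them mass $\mu_\ell(x)/J$.
The resulting random measure $\nu$ satisfies (i) and~(ii), and its mean is $\widetilde\mu_\ell$.
Write $\tau(\nu)=\sum_g\nu(g)\tau(g)$, and let $|X|=(\tr X^*X/\dim\tau)^{1/2}$, so that unitary matrices have norm one.
By independence, $\E|\tau(\nu)-\tau(\widetilde\mu_\ell)|^2\le1/J$.
Together with Lemma~\ref{lem:lift}, this gives
\[
\E|\tau(\nu)|\le e^{-\gamma\ell}+J^{-1/2}\le\alpha\eta\qquad\text{for }\tau\ne1.
\]
We may thus fix $\nu$ with $\sum_{\tau\ne1}b_\tau|\tau(\nu)|\le\eta$.
Since the normalised trace of $\tau(u)\tau(\nu)$ has modulus at most $|\tau(\nu)|$, we have
\begin{equation}\label{eq:flat}
\Bigl|\sum_g\nu(g)\beta(ug)-1\Bigr|\le\eta\qquad\text{for all }u\in G.
\end{equation}

Given $z$, consider the measure on $G\times G$ with weights
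\[
\frac{\nu(g)\,\nu(g')\,\beta(g^{-1}zg')}{1+\eta}.
\]
By \eqref{eq:flat} and the symmetry of $\beta$, both of its marginals are at most $\nu$, and its mass is at least $(1-\eta)/(1+\eta)\ge1-2\eta$.
It is supported on the pairs with $g^{-1}zg'\in\T^2$.
Coupling the two remaining parts of $\nu$ arbitrarily proves~(iii).
\end{proof}

If $g_1,g_2,\dots$ are independent with law $\nu$, then $g_1\cdots g_io$ has law $\mu_{i\ell}$, by part~(i) and the invariance of $P$.
The next proposition enlarges a set that the walk hits with positive probability to a set that it hits with high probability.
It combines Lemma~\ref{lem:repair} with the sequential coupling from Marton's proof of the blowing-up lemma \cite{Mar86}.

\begin{proposition}\label{prop:enlarge}
Let $\eta$, $\ell$, and $\nu$ be as in Lemma~\ref{lem:repair}.
Let $\delta\in(0,1/2)$, let $m\ge1$ be an integer with $\eta\le\delta/(4m)$, and let
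\begin{equation}\label{eq:r}
r=\Bigl\lceil\frac4\delta\Bigl(1+\sqrt{m\log(1/\delta)}\Bigr)\Bigr\rceil.
\end{equation}
For every $S\subseteq V$ with $\mu_{m\ell}(S)\ge\delta$, there is $S^+\subseteq V$ such that $\mu_{(m+1)\ell}(S^+)\ge1-\delta$ and
\[
\pi(S^+)\le k^\ell\bigl(5m|\supp\nu|^2\bigr)^r\max_{h_1,\dots,h_{2r}\in\T}\pi\bigl(h_1^G\cdots h_{2r}^G\,S\bigr).
\]
\end{proposition}

\begin{proof}
Let $\mathbb Q$ be the law $\nu^{\otimes(m+1)}$ of $(g_1,\dots,g_{m+1})$, conditioned on the event $g_1\cdots g_mo\in S$.
Let $\nu_i$ be the conditional law of $g_i$ given $g_1,\dots,g_{i-1}$ under $\mathbb Q$, and note that $\nu_{m+1}=\nu$.
The relative entropy of $\mathbb Q$ with respect to $\nu^{\otimes(m+1)}$ is at most $\log(1/\delta)$.
The chain rule, Pinsker's inequality, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:marton}
\sum_{i=1}^m\E_{\mathbb Q}\|\nu_i-\nu\|_{\TV}\le\sqrt{m\log(1/\delta)}.
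\end{equation}

\textit{The coupling.}
Starting from $z_0=\id$, we construct $g_i,g_i',c_i,z_i\in G$ for $i=1,\dots,m+1$.
Conditional on all earlier choices, first draw a pair $(\widetilde g_i,g_i')$ with both marginals $\nu$.
If $z_{i-1}=\id$, take $\widetilde g_i=g_i'$, and otherwise use Lemma~\ref{lem:repair}(iii) with $z=z_{i-1}$.
Next, draw $g_i$ given $\widetilde g_i$ from an optimal coupling of $\nu$ and $\nu_i$.
Put $u_i=g_i^{-1}z_{i-1}g_i'$.
We say that step $i$ \textit{succeeds} if $g_i=\widetilde g_i$ and $u_i\in\T^2$, and that it \textit{fails} otherwise.
Let
\[
(c_i,z_i)=\begin{cases}(u_i,\id)&\text{if step $i$ succeeds},\\(\id,u_i)&\text{if step $i$ fails}.\end{cases}
\]
The sequence $(g_i)$ has law $\mathbb Q$, and the $g_i'$ are independent with law $\nu$.
In both cases $c_i\in\T^2$ and $z_{i-1}g_i'=g_ic_iz_i$, so
\begin{equation}\label{eq:product}
g_1'\cdots g_{m+1}'=g_1c_1\,g_2c_2\cdots g_{m+1}c_{m+1}\,z_{m+1}.
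\end{equation}

Given the past, step $i$ fails with probability at most $2\eta+\|\nu_i-\nu\|_{\TV}$.
By \eqref{eq:marton} and \eqref{eq:r}, the expected number of failures among the first $m$ steps is at most $\delta r/4$.
The last step fails with probability at most $2\eta\le\delta/2$.
Let $E$ be the event that the last step succeeds and at most $r/2$ steps fail.
By Markov's inequality, $\Pp(E)\ge1-\delta$.

\textit{Counting the corrections.}
Call a step \textit{active} if it fails or immediately follows a failure.
On $E$, there are at most $r$ active steps.
At any other step, $z_{i-1}=\id$ and $g_i=\widetilde g_i=g_i'$, so $c_i=z_i=\id$.
The sequence $(c_i)$ is therefore determined by listing, for each active step, its index, whether it succeeds, and the pair $(g_i,g_i')$.
Hence the number of values that $(c_i)$ takes on $E$ is at most
\[
\bigl(1+2(m+1)|\supp\nu|^2\bigr)^r\le\bigl(5m|\supp\nu|^2\bigr)^r.
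\]
For each of these values, write its non-identity terms, in order, as products of two elements of $\T$.
After padding with $\id$, this gives a list $h_1,\dots,h_{2r}\in\T$.
Let $S'$ be the union of the sets $h_1^G\cdots h_{2r}^GS$ over all these lists, and let
\[
S^+=\{y\in V:P^\ell(x,y)>0\text{ for some }x\in S'\}.
\]
Since $|S^+|\le k^\ell|S'|$, the bound on $\pi(S^+)$ holds.

\textit{Locating the walk.}
Let $p_i=g_1\cdots g_i$.
On $E$, we have $z_{m+1}=\id$, and \eqref{eq:product} becomes
\[
g_1'\cdots g_{m+1}'=a\,p_{m+1},\qquad a=(p_1c_1p_1^{-1})\cdots(p_{m+1}c_{m+1}p_{m+1}^{-1}).
\]
The element $a$ lies in $h_1^G\cdots h_{2r}^G$ for one of our lists, and $p_mo\in S$, so $ap_mo\in S'$.
Moreover,
\[
P^\ell(ap_mo,\,ap_{m+1}o)=\mu_\ell(g_{m+1}o)>0.
\]
Thus $g_1'\cdots g_{m+1}'o\in S^+$ on $E$.
This vertex has law $\mu_{(m+1)\ell}$, so $\mu_{(m+1)\ell}(S^+)\ge1-\delta$.
\end{proof}

\section{Distance from the small representations}\label{sec:reduction}

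We now bound the density of the walk outside a set of small probability.
The passage from such a bound to mixing is the truncation argument used in \cite{Sal24,Zhu26}.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The matrix $P^\top$ sends $n\mu_t$ to $n\mu_{t+1}$.
It preserves $\F_N$ and means, and it contracts $L_1(\pi)$.
Hence both $d$ and $d_N$ are non-increasing.
Let $t$ satisfy $d(t)\le1-\eps$.
Since $d(t)\le\sqrt n\,e^{-\gamma t}$, there is nothing to prove if $t\ge m_0/\gamma$, where $m_0=\lceil\log(n/\eps)\rceil$.
We therefore assume that $t<m_0/\gamma$.

\textit{Choice of parameters.}
With $\alpha$ as in Lemma~\ref{lem:repair}, put
\[
\delta=\frac\eps3,\qquad\eta=\frac\delta{4m_0},\qquad\ell=\Bigl\lceil\frac1\gamma\log\frac2{\alpha\eta}\Bigr\rceil,\qquad m=\max\{1,\lceil t/\ell\rceil\}.
\]
As $\log m_0\le C_\eps\Lambda$ and $2\Lambda>1$, we have
\[
\frac{2\Lambda}\gamma\le\ell\le\frac{C_\eps\Lambda}\gamma,\qquad m\le m_0,\qquad m\le\frac{C_\eps\log n}\Lambda,\qquad t\le m\ell\le t+\ell.
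\]
Take $\nu$ from Lemma~\ref{lem:repair} and $r$ from \eqref{eq:r}, and let
\[
L=\frac3\delta\,k^\ell\bigl(5m|\supp\nu|^2K^2\bigr)^r.
\]
The logarithms of $k^\ell$, $m$, $|\supp\nu|$, and $K$ are all at most $C_\eps\gamma^{-1}\Lambda\log k$, and $r\le C_\eps\sqrt m$.
Consequently,
\begin{equation}\label{eq:L}
\log L\le C_\eps\gamma^{-1}(\log k)\sqrt{\Lambda\log n}=C_\eps\gamma^{-1}(\log k)(\log n)^{3/4}(\log N)^{1/4}.
\end{equation}

\textit{The set of large values.}
Let $f$ attain the minimum defining $d_N(m\ell)$.
Since $d_N\le1$, we have $\|f\|_1\le3$.
Let $S=\{x:|f(x)|\ge L\}$.
If $\mu_{m\ell}(S)\ge\delta$, then Proposition~\ref{prop:enlarge} and Lemma~\ref{lem:level} provide a set $S^+$ with $\mu_{(m+1)\ell}(S^+)\ge1-\delta$ and $\pi(S^+)\le\delta$.
This would give
\[
d(t)\ge d\bigl((m+1)\ell\bigr)\ge1-2\delta>1-\eps,
\]
contrary to our assumption.
Hence $\mu_{m\ell}(S)<\delta$.

\textit{Truncation.}
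Let $\phi=\min\{n\mu_{m\ell},|f|\}\,\mathbf 1_{V\setminus S}$.
Then $0\le\phi\le\min\{n\mu_{m\ell},L\}$, so $\|\phi\|_2^2\le L$.
Since $n\mu_{m\ell}-f$ has mean zero,
\[
1-\pi(\phi)\le\mu_{m\ell}(S)+\pi\bigl((n\mu_{m\ell}-f)_+\bigr)\le\delta+d_N(m\ell)\le\delta+d_N(t).
\]
Splitting $n\mu_{m\ell}$ into $\phi$ and a non-negative remainder, we obtain, for every $j\ge0$,
\[
d(m\ell+j)\le\tfrac12\bigl\|(P^\top)^j\bigl(\phi-\pi(\phi)\bigr)\bigr\|_2+1-\pi(\phi)\le e^{-\gamma j}\sqrt L+\delta+d_N(t).
\]
For $j=\lceil\gamma^{-1}\log(L/\delta)\rceil$, the right-hand side is at most $d_N(t)+\eps$.
Finally, $m\ell+j\le t+\ell+j$, and by \eqref{eq:L} the integer $\ell+j$ is bounded, uniformly in $t$, by an integer $w$ satisfying \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Here $\F_N=\C^V$, so $d_N$ vanishes identically.
The bound on the window is Theorem~\ref{thm:reduction} with $t=\tmix(1-\eps)$.
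Since $\mu_t$ is supported on at most $k^t$ vertices, we have $\tmix(1-\eps)\ge\log(\eps n)/\log k$.
The ratio of the window to $\tmix(1-\eps)$ is therefore at most $C_\eps\gamma^{-2}(\log k)^2(\log N/\log n)^{1/4}$ for large $n$, and this tends to zero under the stated conditions.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to show that, under \eqref{eq:density}, the distance $d_N$ is already small shortly after the earliest time at which the walk could mix.
For this we apply the non-backtracking estimates of \cite{BL22,GK22,LP16} on $\F_N^\perp$ only.

In this section, $P$ is $(I+A)/2$ or $A$, and its gap $\gamma$ is bounded away from zero.
Lift the walk to the $k$-regular tree, and let $R_t$ be its distance from the starting point after $t$ steps.
By the law of large numbers, $R_t/t\to v$ in probability, where $v=(k-2)/(2k)$ for the lazy walk and $v=(k-2)/k$ for the simple walk.
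Let $t_0=v^{-1}\log_qn$.

Given $R_t=r$, the lifted walk is uniformly distributed on a sphere.
Its projection to the graph has law $Q_r(A)(o,\cdot)$, where the polynomials $Q_r$ are defined by
\begin{equation}\label{eq:recurrence}
Q_0=1,\qquad Q_1(\theta)=\theta,\qquad qQ_{r+1}(\theta)=k\theta Q_r(\theta)-Q_{r-1}(\theta)\quad(r\ge1).
\end{equation}

\begin{lemma}\label{lem:large}
Under the assumptions of Theorem~\ref{thm:main}, for every fixed $\eta\in(0,1)$,
\[
d\bigl(\lfloor(1-\eta)t_0\rfloor\bigr)\to1\qquad\text{and}\qquad d_N\bigl(\lceil(1+3\eta)t_0\rceil\bigr)\to0.
\]
\end{lemma}

\begin{proof}
At the first of these times, the walk lies with probability $1-o(1)$ within distance $(1-\eta/2)\log_qn$ of $o$.
This ball has $o(n)$ vertices, which proves the first assertion.

For $\theta\in[-1,1]$, let $a(\theta)=1/2$ if $|\theta|\le2\sqrt q/k$, and otherwise define $a(\theta)\in[0,1/2)$ by $k|\theta|=q^{a(\theta)}+q^{1-a(\theta)}$.
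The roots $z_1,z_2$ of $qz^2-k\theta z+1$ have modulus at most $q^{-a(\theta)}$.
Solving \eqref{eq:recurrence}, we find
\[
Q_r(\theta)=z_1^r+(\theta-z_1)\sum_{i=0}^{r-1}z_1^iz_2^{r-1-i},\qquad\text{so}\qquad|Q_r(\theta)|\le k(r+1)q^{-a(\theta)r}.
\]

Let $t_1=\lceil(1+\eta)t_0\rceil$, and suppose that $\log_qn\le r\le t_1$.
Fix an integer $M\ge1$.
For $1\le i\le M$, at most $n^{i/M+o(1)}$ eigenvalues of $A$ on $\F_N^\perp$ satisfy $(i-1)/M\le2a(\theta)\le i/M$.
This follows from \eqref{eq:density} for $i<M$, and is trivial for $i=M$.
Each of these eigenvalues has $Q_r(\theta)^2\le k^2(t_1+1)^2n^{-(i-1)/M}$.
Summing over $i$, and recalling that $M$ is arbitrary, we obtain
\begin{equation}\label{eq:trace}
\sum_\theta Q_r(\theta)^2\le n^{o(1)}
\end{equation}
uniformly in $r$, where the sum is over the eigenvalues on $\F_N^\perp$.

Let $s=\lceil\eta t_0\rceil$, let $\Pi$ be the orthogonal projection onto $\F_N$, and let $\phi_r=P^sQ_r(A)(n\mathbf 1_{\{o\}})$.
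The $\phi_r$ are probability densities, and $n\mu_{t_1+s}=\sum_r\Pp(R_{t_1}=r)\phi_r$.
If a matrix $B$ commutes with $G$, then $B^*B$ has constant diagonal, so $\|B(n\mathbf 1_{\{o\}})\|_2^2=\tr B^*B$.
Taking $B=(I-\Pi)P^sQ_r(A)$ and using \eqref{eq:trace}, we find that
\[
\|\phi_r-\Pi\phi_r\|_1^2\le\|\phi_r-\Pi\phi_r\|_2^2\le e^{-2\gamma s}n^{o(1)}\to0,
\]
uniformly for $\log_qn\le r\le t_1$.
The function
\[
f=\Pp(R_{t_1}<\log_qn)+\sum_{r\ge\log_qn}\Pp(R_{t_1}=r)\,\Pi\phi_r
\]
is real, belongs to $\F_N$, and has mean one.
Since $\Pp(R_{t_1}<\log_qn)\to0$, it satisfies $\|n\mu_{t_1+s}-f\|_1\to0$.
Thus $d_N(t_1+s)\to0$, and the second assertion follows because $d_N$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps\in(0,1/2)$ and $\eta\in(0,1)$, and let
\[
t=\max\bigl\{\tmix(1-\eps),\ \lceil(1+3\eta)t_0\rceil\bigr\}.
\]
Then $d(t)\le1-\eps$, and $d_N(t)\le\eps/2$ for large $n$ by Lemma~\ref{lem:large}.
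We apply Theorem~\ref{thm:reduction} with $\eps/2$ in place of $\eps$ and $k+1$ in place of $k$.
Since $\gamma$ is bounded away from zero and $\log N=o(\log n)$, it gives $\tmix(\eps)\le t+o(\log n)$.
By Lemma~\ref{lem:large} again, $\tmix(1-\eps)\ge(1-\eta)t_0$ for large $n$, and $t_0$ is of order $\log n$.
Therefore
\[
1\le\frac{\tmix(\eps)}{\tmix(1-\eps)}\le\frac{1+3\eta}{1-\eta}+o(1).
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
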